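\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\inb}{\int_{\partial\Omega}}
\newcommand{\vt}{\vartheta}
\newcommand{\Y}{\mathcal Y}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mean Field Equations on ellipses]{Exact multiplicity for the supercritical Mean Field Equation and the shape of the Onsager entropy on ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global bifurcation diagram of the Mean Field Equation of two-dimensional turbulence on every ellipse. If the ratio of the axes is below a critical value, then the curve of all solutions has exactly one bending point $\lm^*>8\pi$, and there are exactly two solutions for each $\lm\in(8\pi,\lm^*)$. Otherwise there are no solutions with $\lm\geq8\pi$. In the first case we also prove that the microcanonical entropy passes from strict concavity to strict convexity at a single energy. This answers, for ellipses of any eccentricity, two questions of Bartolucci and De Marchis. The equation is nonlocal and has no comparison principle. We recover one by showing that the Chebyshev moments of the vorticity solve a closed quadratic system with nonnegative coefficients.
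\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Onsager \cite{On} explained the large vortices of planar flows as statistical equilibria at negative temperature. The mean field version of his theory was made rigorous in \cite{clmp1}, \cite{clmp2}, \cite{K}. We first recall the part of it which we need.

Let $\om\subset\mathbb R^2$ be smooth, bounded and simply connected, and let $G$ be the inverse of $-\Delta$ with Dirichlet boundary conditions. The entropy and the energy of a probability density $\omega$ on $\om$ are
$$
\mathcal S(\omega)=-\ino\omega\log\omega,\qquad \mathcal E(\omega)=\frac12\ino\omega\,G[\omega],
$$
and the Microcanonical Variational Principle is
$$
S(E)=\sup\{\mathcal S(\omega)\,:\,\mathcal E(\omega)=E\}.\eqno{\rm(MVP)}
$$
Its Euler--Lagrange equation is the Mean Field Equation
$$
-\Delta u=\lm\,\omega(u)\ \mbox{ in }\om,\quad u=0\ \mbox{ on }\pa\om,\qquad \omega(u):=\frac{e^u}{\ino e^u},\eqno P(\lm,\om)
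$$
where $-\lm$ is the inverse temperature. Let $E_0$ be the energy of the uniform density. The following facts are known.

\medskip\noindent
MVP-(i) $S$ is continuous. For $E>E_0$ the supremum is attained, and each maximizer equals $\omega(u)$ for a solution $u$ of $P(\lm,\om)$ with some $\lm>0$ \cite{clmp2}.

\noindent
MVP-(ii) $P(\lm,\om)$ has exactly one solution for $\lm<8\pi$ and at most one for $\lm=8\pi$ \cite{suz}, \cite{CCL}. If $P(8\pi,\om)$ has a solution, then $\om$ is said to be of \emph{second kind} and $E_c$ denotes the energy of that solution. Otherwise $\om$ is of \emph{first kind} and $E_c=+\infty$.

\noindent
MVP-(iii) $S$ is concave on $(E_0,E_c)$. On a domain of second kind it is not concave on $(E_c,+\infty)$ \cite{clmp2}.

\medskip
Thus the thermodynamics above $E_c$ is governed by the solutions with $\lm>8\pi$. Bartolucci and De Marchis \cite{BDM} constructed such solutions on thin convex domains, their model being the ellipse
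$$
\om_\rho=\{\rho^2x_1^2+x_2^2<1\},\qquad 0<\rho<1.
$$
They found a stable solution and a mountain pass solution, and for small $\rho$ they showed that $S$ is still concave slightly above $E_c$. In \cite[\S1.5]{BDM} they asked the following.

\medskip\noindent
(Q1) For small $\rho$, does the branch of solutions of $P(\lm,\om_\rho)$ bend exactly once and then reach the blow-up solutions at $\lm=8\pi$, without bifurcating?

\noindent
(Q2) On a convex domain of second kind, does $S$ have a single inflection point?

\medskip
Since then the blow-up end of the diagram has been understood. Bartolucci, Jevnikar, Lee and Yang proved uniqueness and non degeneracy of blow-up solutions, and deduced that on convex domains of second kind $S$ is strictly convex for large $E$ \cite{BJLY1}, \cite{BJLY2}. The global descriptions in \cite{Ba} rely on additional hypotheses, while \cite{BJ} deals with domains of first kind. On dumbbell domains $S$ can have arbitrarily many corners \cite{BCN}. On doubly symmetric convex domains it follows from earlier work of Holzmann and Kielh\"ofer \cite{HK} that the solutions form one curve, but this says nothing about how often $\lm$ turns along it. As far as we know, the exact number of solutions for all $\lm$ has not been determined on any convex domain of second kind.

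We answer (Q1) and (Q2) for all ellipses, with no smallness assumption on $\rho$.

\subsection{Exact multiplicity of solutions on $\om_\rho$}
Solutions of $P(\lm,\om)$ are the critical points of
$F_\lm(u)=\frac12\ino|\nabla u|^2-\lm\log\ino e^u$ on $H^1_0(\om)$. Non degeneracy and Morse index refer to this functional. A dot denotes $d/ds$.

\begin{theorem}\label{t1}
For each $\rho\in(0,1)$, the pairs $(\lm,u)$ which solve $P(\lm,\om_\rho)$ with $\lm\geq0$ form a simple real analytic curve $(\lm(s),u_s)$, $s\in[0,+\infty)$. It starts at $(0,0)$, and $\lm(s)\to8\pi$, $\omega(u_s)\rightharpoonup\delta_0$ as $s\to+\infty$. There is $\rho_c\in(0,1)$ such that the following holds.

{\rm(a)} If $\rho\geq\rho_c$, then $\dot\lm>0$ everywhere, and there are no solutions with $\lm\geq8\pi$.

{\rm(b)} If $\rho<\rho_c$, then $\dot\lm$ has exactly one zero $s_*$. Moreover $\ddot\lm(s_*)<0$, $\lm^*:=\lm(s_*)>8\pi$, and the number of solutions of $P(\lm,\om_\rho)$ is exactly
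$$
1\ \mbox{ if }\lm\in[0,8\pi]\cup\{\lm^*\},\qquad 2\ \mbox{ if }\lm\in(8\pi,\lm^*),\qquad 0\ \mbox{ if }\lm>\lm^*.
$$
For $s\neq s_*$ the solution $u_s$ is non degenerate. Its Morse index is $0$ if $s<s_*$ and $1$ if $s>s_*$. Finally, $\lm^*$ is a non increasing function of $\rho$.
\end{theorem}

In case (a) we put $s_*=+\infty$ and $\lm^*=8\pi$. We call $\{s<s_*\}$ the \emph{stable branch} and $\{s>s_*\}$ the \emph{unstable branch}.

\subsection{The entropy has a single change of concavity}

\begin{theorem}\label{t2}
Let $\rho<\rho_c$, that is, let $\om_\rho$ be of second kind. There is $E_*\in(E_c,+\infty)$ such that $S$ is strictly concave on $[E_0,E_*]$ and strictly convex on $[E_*,+\infty)$. For $E_0<E<E_*$ the maximizer of the {\rm(MVP)} is unique and lies on the stable branch. For $E>E_*$ all maximizers lie on the unstable branch.
\end{theorem}

We also obtain a convergent expansion of the energy along the whole stable branch. Its first two terms agree with the asymptotics found for $\rho\to0$ in \cite{BDM}.

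\begin{proposition}\label{p-series}
Let $\rho\in(0,1)$. On $[0,\lm^*)$ the energy of the stable solution is the sum of a power series with nonnegative coefficients,
$$
E_1(\lm)=\frac{\rho}{8\pi(1+\rho^2)}+\frac{\rho^2}{48\pi^2(1+\rho^2)^2}\,\lm+\cdots.
$$
\end{proposition}

\subsection{A comparison principle for the moments}
The obstacle to (Q1), pointed out in \cite{BDM}, is that the linearization of $P(\lm,\om)$ is nonlocal. Its first eigenfunction need not be positive, so the classical convexity argument does not tell in which direction the curve bends.

We look for positivity in other variables. Let $y_1=\lm,y_3,y_5,\ldots$ be the moments of $\lm\omega(u)$ with respect to the even Chebyshev polynomials of the second kind attached to the foci. We show that the Pohozaev identities for holomorphic vector fields form a closed system
$$
y_N=B_N(y,y),\qquad N=3,5,7,\ldots,
$$
where the quadratic forms $B_N$ have nonnegative coefficients. The nonlocal term has disappeared, and $\lm$ enters as a positive source. The proof then has three steps.

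\medskip\noindent
(-) The moments of every solution, stable or not, are positive and decreasing. Hence the linearized system has a Perron eigenvalue $r$.

\noindent
(-) If $r>1$, then the Perron vector defines a holomorphic vector field which yields a negative direction of $F''_\lm$.

\noindent
(-) At a critical point of $\lm(s)$ we have $F''_\lm\geq0$. So $r=1$, the tangent to the curve is a Perron vector, and $\ddot\lm<0$.

\medskip
The system is analogous to the loop equations of Coulomb gases. Positivity in Fourier variables was used in the spectral theory of solitary waves by Albert and Bona \cite{AB}. We need no result from either subject.

\subsection{Open problems}
Section \ref{s2} applies to every smooth convex domain with two orthogonal axes of symmetry, but the positivity of the $B_N$ is obtained only for ellipses. We do not know whether the bending point is unique on all convex domains of second kind, even symmetric ones. Also, Theorem \ref{t2} makes no claim about the differentiability of $S$ on $[E_*,+\infty)$.

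\medskip
The plan of the paper is as follows. Section \ref{s2} constructs the curve of solutions and bounds the Morse index. Section \ref{s3} derives the system for the moments. Section \ref{s4} shows that there is at most one bending point. Section \ref{s5} completes the proofs of Theorem \ref{t1} and Proposition \ref{p-series}, and section \ref{s6} proves Theorem \ref{t2}. One computation is postponed to the Appendix.

\section{The curve of solutions on symmetric convex domains}\label{s2}

In this section $\om$ is smooth, bounded, convex and symmetric in both axes. We write $z=x_1+ix_2$, and denote by $\nu$ the outer normal and by $d\ell$ the arc length. A function is \emph{symmetric} if it is even in $x_1$ and in $x_2$. Given a solution $u$ of $P(\lm,\om)$ with $\lm>0$, we set
$$
\mu=\frac{\lm}{\ino e^u},\qquad W=\mu e^u,\qquad L=-\Delta-W,\qquad p=-\pa_\nu u>0.
$$
By \cite{GNN}, $u$ is symmetric and $\pa_iu<0$ in $\om\cap\{x_i>0\}$. On this half domain $-\pa_iu$ is a positive solution of $L\chi=0$ which does not vanish identically on the boundary. Hence
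\begin{equation}\label{half}
\mbox{the first Dirichlet eigenvalue of $L$ on each half domain is positive.}
\end{equation}
The next two statements are essentially contained in \cite{Da}, \cite{HK}. We prove them in the form which we need.

\begin{lemma}\label{l-nodal}
Let $\chi\not\equiv0$ satisfy $L\chi=0$ and be constant on $\pa\om$. Then $\chi$ is symmetric and $\chi(0)\neq0$. If $\chi=0$ on $\pa\om$, then $\pa_\nu\chi$ never vanishes.
\end{lemma}

\begin{proof}
The odd parts of $\chi$ vanish by \eqref{half}. We may assume $\chi\geq0$ on $\pa\om$. Call a nodal domain $D$ \emph{closed} if $\chi=0$ on all of $\pa D$. All negative nodal domains are closed. A closed domain has first eigenvalue zero, so its area is bounded from below and there are finitely many of them. By \eqref{half} it meets both axes, and hence it is invariant under both reflections. By reflecting an arc in $D\setminus\{0\}$ which joins the two axes within the first quadrant, we find a Jordan curve in $D$ which surrounds the origin.

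Suppose $\chi(0)=0$. Then $\chi$ takes both signs in every neighborhood of $0$. So some negative domain $D$ has $0$ in its closure, and its Jordan curve $\Gamma$ encloses a positive domain. The latter is closed, and its own Jordan curve separates $\Gamma$ from $0$. This is impossible since $D$ is connected.

If $\chi=0$ on $\pa\om$, then all nodal domains are closed and their Jordan curves are nested. Only the outermost domain can approach $\pa\om$, and the Hopf lemma applies.
\end{proof}

Call $X$ \emph{admissible} if it is holomorphic in $\om$, smooth on $\overline\om$, odd, and real on the real axis. We view $X$ as a vector field, so that $\dv X=2\re X'$ is harmonic and symmetric. Every smooth symmetric function on $\pa\om$ is the trace of $\dv X$ for an admissible $X$. Green's formula gives $\ino WH=\inb pH\,d\ell$ for harmonic $H$. Therefore, multiplying $-\Delta u=W$ by $X\cdot\nabla u$, we obtain the Pohozaev identity in the form
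\begin{equation}\label{poh}
\inb p\,\dv X\,d\ell=\inb\Big(\mu+\frac{p^2}{2}\Big)X\cdot\nu\,d\ell.
\end{equation}
By the Cauchy--Riemann equations, $Z=\dv X+X\cdot\nabla u$ satisfies
\begin{equation}\label{Z}
LZ=0,\qquad WZ=\dv(WX),\qquad Z=\dv X-p\,X\cdot\nu\ \mbox{ on }\pa\om.
\end{equation}

\begin{proposition}\label{p-curve}
The solutions with $\lm\geq0$ form a real analytic curve $(\lm(s),u_s)$ in $\mathbb R\times C^{2,\alpha}(\overline\om)$, parametrized by $s=W(0)\in[0,+\infty)$, and $\dot\lm(0)=|\om|$. As $s\to+\infty$ we have $\lm\to8\pi$, $W\rightharpoonup8\pi\delta_0$ and $\mathcal E(\omega(u_s))\to+\infty$.
\end{proposition}

\begin{proof}
The solutions are the zeros of $(s,u)\mapsto\Delta u+se^{u-u(0)}$, where $s\geq0$ and $u$ is symmetric and vanishes on $\pa\om$. The derivative in $u$ is Fredholm of index zero, and it is invertible at $s=0$. If $s>0$ and $\phi$ is in its kernel, then $\chi=\phi-\phi(0)$ solves $L\chi=0$ and $\chi(0)=0$. So $\phi=0$ by Lemma \ref{l-nodal}. Since $0\leq W\leq s$, the zeros with $s$ in a compact interval form a compact set. By the implicit function theorem the number of zeros does not depend on $s$, and it is one at $s=0$. This gives the curve, and $\lm=s\ino e^{u-u(0)}$ gives $\dot\lm(0)$.

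Taking $X=z$ in \eqref{poh} we get $2\lm\geq c\inb p^2\,d\ell\geq c'\lm^2$. Thus $\lm$ and $\mu$ are bounded, and $u_s(0)\to+\infty$. By \cite{BM}, \cite{NS}, \cite{MW}, along subsequences $W$ converges, as a measure on $\overline\om$, to a finite nonempty sum of masses $8\pi\delta_q$ at distinct points $q\in\om$. Since $W$ decreases along rays from the origin, only $q=0$ is possible. The energy diverges by lower semicontinuity.
\end{proof}

Let $\sigma_1<\sigma_2\leq\cdots$ be the Dirichlet eigenvalues of $L$ in $\om$.

\begin{lemma}\label{l-index}
For every $s>0$ we have $\sigma_2>0$.
\end{lemma}

\begin{proof}
This holds for small $s$, so it suffices to exclude $\sigma_2=0$. In that case Lemma \ref{l-nodal} gives a symmetric $\phi$ in the Dirichlet kernel of $L$ with $q:=-\pa_\nu\phi>0$. Let $\underline u\leq u$ be the minimal solution of $-\Delta\underline u=\mu e^{\underline u}$ with zero boundary values. Minimal solutions are semistable, whereas $\sigma_1<0$. So $\underline u\neq u$, and $b:=p+\pa_\nu\underline u>0$ by the Hopf lemma.

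Let $X$ be admissible. Green's formula for $\phi$ and $Z$, and the difference of the identities \eqref{poh} for $u$ and $\underline u$, give
$$
\inb q\dv X\,d\ell=\inb pq\,X\cdot\nu\,d\ell,\qquad
\inb b\dv X\,d\ell=\inb\Big(pb-\frac{b^2}2\Big)X\cdot\nu\,d\ell.
$$
Suppose that $\dv X\geq0$ on $\pa\om$, hence in $\om$. The $i$-th component of $X$ vanishes on $\{x_i=0\}$ and its $x_i$-derivative is $\frac12\dv X$. So it has the sign of $x_i$, and therefore $X\cdot\nu\geq0$. Put $f=q\max(b/q)-b\geq0$ and $\varepsilon=\min b^2/(2pq)>0$. Then
$$
\inb f\dv X\,d\ell=\inb\Big(pf+\frac{b^2}2\Big)X\cdot\nu\,d\ell\geq\varepsilon\inb q\dv X\,d\ell.
$$
The trace of $\dv X$ is an arbitrary smooth, symmetric and nonnegative function. Hence $f\geq\varepsilon q>0$, which is absurd because $f$ vanishes somewhere.
\end{proof}

With $\langle\phi\rangle=\ino\omega(u)\phi$, the second variation of $F_\lm$ is
\begin{equation}\label{second}
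F''_\lm(u)[\phi,\phi]=\ino|\nabla\phi|^2-\ino W(\phi-\langle\phi\rangle)^2
=\ino\big(|\nabla\phi|^2-W\phi^2\big)+\lm\langle\phi\rangle^2.
\end{equation}
Let $\tau_1\leq\tau_2\leq\cdots$ be its eigenvalues with respect to the $L^2$ norm.

\begin{corollary}\label{c-tau}
For every $s>0$ we have $\tau_2>0$, and $\tau_1=0$ if and only if $\dot\lm=0$.
\end{corollary}

\begin{proof}
By \eqref{second}, $\tau_2\geq\sigma_2>0$. A function $\phi$ is in the kernel of $F_\lm''(u)$ exactly when $L(\phi-\langle\phi\rangle)=0$. So the kernel is nontrivial if and only if some $\chi$ as in Lemma \ref{l-nodal} satisfies $\ino W\chi=0$. By that lemma all such $\chi$ are multiples of $\pa_s\log W$, which equals $1/s$ at the origin. Finally $\ino W\pa_s\log W=\dot\lm$.
\end{proof}

\section{A positive system for the moments}\label{s3}

From now on $\om$ is an ellipse. By dilation invariance we may assume that its semiaxes are $\cosh\xi$ and $\sinh\xi$, where $\rho=\tanh\xi$. We write $z=\sin\theta$. On $\pa\om$ we have
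$$
\theta=\vt+i\xi,\quad \vt\in[0,2\pi],\qquad \nu\,d\ell=i\cos\theta\,d\vt,
$$
and a function is symmetric when it is even and $\pi$-periodic in $\vt$. As indices, $l,m,n,N$ are always \emph{odd} integers and $j,k$ are always \emph{even} integers. We set $c_j=\cosh j\xi$ and $t_j=\tanh j\xi$. The functions
$$
\cos j\theta,\qquad X_n=\frac{\sin n\theta}{n},\qquad U_n=\frac{dX_n}{dz}=\frac{\cos n\theta}{\cos\theta}
$$
are polynomials in $z$. Moreover $X_n$ is admissible, $U_{-n}=U_n$, $U_1=1$ and $U_n(0)=1$. From $X_N\cdot\nu\,d\ell=\im(X_N\cos\overline\theta)\,d\vt$ we find
\begin{equation}\label{normal}
X_N\cdot\nu\,d\ell=\frac{\sinh((N+1)\xi)\cos((N-1)\vt)+\sinh((N-1)\xi)\cos((N+1)\vt)}{2N}\,d\vt.
\end{equation}

The \emph{moments} of a symmetric function $q\in C^1(\pa\om)$ are the real numbers
$y_n[q]=\inb q\,U_n\,d\ell$. If $g=q/|\cos\theta|$ and $g_j=\int_0^{2\pi}g\cos j\vt\,d\vt$, then
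\begin{equation}\label{yg}
y_n[q]=\int_0^{2\pi}g\cos\overline\theta\,\cos n\theta\,d\vt=\frac12\big(c_{n+1}g_{n-1}+c_{n-1}g_{n+1}\big).
\end{equation}
Dividing by $c_{n-1}c_{n+1}$ and summing with alternating signs, we get
\begin{equation}\label{gy}
\frac{g_j}{2c_j}=\frac{y_{j+1}}{c_jc_{j+2}}-\frac{y_{j+3}}{c_{j+2}c_{j+4}}+\frac{y_{j+5}}{c_{j+4}c_{j+6}}-\cdots,\qquad j\geq0.
\end{equation}
In particular the moments determine $q$.

Let $\Y$ be the Banach space of real sequences with $y_{-n}=y_n$ and
$\|y\|=\sum_{n>0}|y_n|e^{-n\xi}<+\infty$. By \eqref{yg}, the map $q\mapsto y[q]$ is bounded from $C^1$ to $\Y$. If $q$ is smooth, then $y_ne^{-|n|\xi}$ decays faster than any power of $|n|$. For $N\geq1$ we define the symmetric bilinear forms
\begin{equation}\label{B}
B_N(y,v)=\frac1{16\pi N}\sum_{\pm}\ \sum_{n+m=N\mp1}(t_{n\pm1}+t_{m\pm1})\,y_nv_m,
\end{equation}
where $n$ and $m$ may have either sign. In this sum
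\begin{equation}\label{coef}
0\leq t_{n\pm1}+t_{m\pm1}=\frac{\sinh((N\pm1)\xi)}{c_{n\pm1}c_{m\pm1}}\leq Ce^{(N-|n|-|m|)\xi},
\end{equation}
and the first inequality is strict for the upper sign. Hence, for some $C_0=C_0(\xi)$,
\begin{equation}\label{bound}
\sum_{N\geq1}N\,|B_N(y,v)|\,e^{-N\xi}\leq C_0\|y\|\|v\|.
\end{equation}
The following identity is proved in the Appendix.

\begin{lemma}\label{l-id}
For smooth symmetric functions $q,\tilde q$ on $\pa\om$ and $N\geq1$,
$$
\frac14\inb q\,\tilde q\,X_N\cdot\nu\,d\ell=B_N(y[q],y[\tilde q]).
$$
\end{lemma}

The moments of the solution $u_s$ are $y_n(s):=y_n[p]=\ino WU_n$. The map $s\mapsto y(s)\in\Y$ is analytic and $y_1=\lm$. Take $X=X_N$ in \eqref{poh}. By \eqref{normal}, the term containing $\mu$ vanishes unless $N=1$. So Lemma \ref{l-id} gives
\begin{align}
y_N&=B_N(y,y),\qquad N\geq3,\label{sys}\\
\mu|\om|&=\lm-B_1(y,y).\label{mu}
\end{align}

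We need a second expression for $B_N$. Let
$$
\kappa_l=\frac{t_{l+1}-t_{l-1}}2=\frac{\sinh2\xi}{2c_{l-1}c_{l+1}},\qquad
T(j,k)=\sum_l\kappa_l\,y_{l-j}\,y_{l+k},\quad j,k\geq0.
$$
The weights $\kappa_l$ are positive, even in $l$, strictly decreasing in $|l|$, and have sum $1$. In \eqref{B} we have $t_{n+1}+t_{m+1}=2\sum_{-m\leq l\leq n}\kappa_l$ and $t_{n-1}+t_{m-1}=2\sum_{-m<l<n}\kappa_l$. Therefore $8\pi NB_N(y,y)$ is the sum of $T(j,k)$ over the $N$ pairs for which either $j+k=N-1$, or $j+k=N+1$ and $j,k\geq2$. Denoting by $[x]$ the even integer nearest to $x$, this reads
\begin{equation}\label{avg}
B_N(y,y)=\frac1{8\pi}\int_0^1T\big([Nx],[N(1-x)]\big)\,dx.
\end{equation}
Consider the closed cone $\C=\{y\in\Y:\ y_1\geq y_3\geq y_5\geq\cdots\geq0\}$.

\begin{lemma}\label{l-cone}
If $y\in\C$, then $B_N(y,y)\geq B_{N+2}(y,y)\geq0$ for all $N\geq1$. The first inequality is strict if $y_1>y_3$ and all the $y_n$ are positive.
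\end{lemma}

\begin{proof}
Fix $j,k\geq0$ and put $f_l=\kappa_ly_{l-j}$. Since $y$ is even,
$$
T(j,k)-T(j,k+2)=\sum_{n>0}\big(f_{n-k}-f_{-n-2-k}\big)(y_n-y_{n+2}).
$$
Each term is nonnegative, because $|n-k|<n+2+k$ and $|n-k-j|<n+2+k+j$. Under the additional assumptions the term with $n=1$ is positive. Since $T(j,k)=T(k,j)$, the same monotonicity holds in $j$, and the claim follows from \eqref{avg}.
\end{proof}

\begin{proposition}\label{p-pos}
For every $s>0$ we have $y_1>y_3>y_5>\cdots>0$. Moreover, all the coefficients $g_j$ of $g=p/|\cos\theta|$ are positive.
\end{proposition}

\begin{proof}
Suppose first that $y=y(s)\in\C$. Since $y_1>0$ and $B_{N+2}(y,y)$ contains a positive multiple of $y_1y_N$, all moments are positive. By \eqref{mu} and Lemma \ref{l-cone} we have $y_1>B_1(y,y)\geq y_3$. The strict form of that lemma then gives $y_N>y_{N+2}$ for all $N\geq1$. So the terms in \eqref{gy} strictly decrease in absolute value, and $g_j>0$.

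It remains to show that the closed subset $I=\{s>0:y(s)\in\C\}$ of $(0,+\infty)$ is open and nonempty. Since $\C$ has empty interior, we reduce this to finitely many inequalities.

\smallskip\noindent
{\bf Claim:} Let $y$ solve \eqref{sys} with $\|y\|\leq R$, and let $M\geq8C_0R$ be odd. If
$y_1\geq\cdots\geq y_M\geq\max\{y_{M+2},0\}$, then $y\in\C$.

\smallskip
Consider the sequences $v$ with $\|v\|\leq2R$ and $v_n=y_n$ for $|n|\leq M$. By \eqref{bound}, the map which replaces $v_N$ by $B_N(v,v)$ for all $N>M$ is a contraction of this set, and $y$ is its fixed point. Iterate it starting from the sequence with $v_N=0$ for $N>M$, which lies in $\C$. By \eqref{coef} the iterates increase, so they are all bounded above by $y$. In particular they satisfy $v_{M+2}\leq y_{M+2}\leq v_M$. By Lemma \ref{l-cone} and induction they all lie in $\C$, and so does their limit $y$. This proves the Claim.

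\smallskip
If $s_0\in I$, fix $R>\|y(s_0)\|$ and an odd $M\geq8C_0R$. The inequalities required in the Claim are strict at $s_0$, so they hold near $s_0$. Thus $I$ is open. For small $s$ we have $\|y\|=O(s)$, $y_1=|\om|s+O(s^2)$ and $y_3=O(s^2)$, so the Claim applies with $M=1$. Thus $I=(0,+\infty)$.
\end{proof}

\section{The eigenvalue problem and the bending point}\label{s4}

Fix $s>0$ and let $y=y(s)$. On $\Y_0=\{v\in\Y:v_1=0\}$ we consider the linearization of \eqref{sys} at fixed $\lm$,
$$
(Av)_N=2B_N(y,v)=\sum_{n\geq3}A_{Nn}v_n,\qquad N\geq3.
$$
The operator $A$ is compact by \eqref{bound}, and all its entries are positive by Proposition \ref{p-pos}. Its spectral radius satisfies $r\geq A_{33}>0$. By the Krein--Rutman theorem \cite{KR}, there is a nonzero positive functional $\gamma(v)=\sum_{N\geq3}\gamma_Nv_N$, bounded on $\Y_0$, such that
\begin{equation}\label{gamma}
\gamma(Av)=r\,\gamma(v),\qquad v\in\Y_0.
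\end{equation}
It follows that all the $\gamma_N$ are positive. We write $B(v,v)$ for the element of $\Y_0$ with components $B_N(v,v)$, $N\geq3$.

The next result is the link between $A$ and the second variation of $F_\lm$.

\begin{proposition}\label{p-unst}
If $r>1$, then $\tau_1<0$.
\end{proposition}

\begin{proof}
{\it Step 1: a vector field.} The sequence $\gamma_ne^{n\xi}$ is bounded. By \eqref{coef} and the smoothness of $p$, for every $d$ we have
$$
e^{(n-N)\xi}A_{Nn}\leq \frac{C_d}{N}\,(1+|N-n|)^{-d}.
$$
Since $r\gamma_n=\sum_N\gamma_NA_{Nn}$, a bound $\gamma_ne^{n\xi}=O(n^{-d})$ implies the same bound with $d+1$ in place of $d$. So $\gamma_ne^{n\xi}$ decays faster than any power, and
$$
X=\sum_{N\geq3}\gamma_NX_N
$$
is admissible. By \eqref{normal}, $X\cdot\nu\,d\ell=a(\vt)\,d\vt$, where $a$ has zero mean and nonnegative cosine coefficients, not all zero. With $g$ as in Proposition \ref{p-pos} it follows that
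\begin{equation}\label{beta}
p\,X\cdot\nu=g\,a=\sum_{j\geq0}\beta_j\cos j\vt,\qquad \beta_j>0.
\end{equation}

{\it Step 2: the boundary values of $Z$.} Let $Z$ be associated with $X$ as in \eqref{Z}, and let $\widetilde Z$ be the harmonic function with the same boundary values. If $q$ is smooth and symmetric and $\inb q\,d\ell=0$, then $y[q]\in\Y_0$. Lemma \ref{l-id} and \eqref{gamma} give
$$
\inb q\,p\,X\cdot\nu\,d\ell=2\gamma(Ay[q])=2r\gamma(y[q])=r\inb q\dv X\,d\ell.
$$
Hence $p\,X\cdot\nu-r\dv X$ is constant on $\pa\om$. By \eqref{Z} and \eqref{beta},
\begin{equation}\label{Ztilde}
\widetilde Z=\mbox{const}-\Big(1-\frac1r\Big)\sum_{j\geq2}\frac{\beta_j}{c_j}\re\cos j\theta.
\end{equation}

{\it Step 3: the sign of $\ino WZ\widetilde Z$.} We have $\ino WZ=\mu\inb X\cdot\nu\,d\ell=0$. Next,
$$
-X_N\frac{d}{dz}\cos j\theta=\frac jN\,\frac{\sin N\theta\,\sin j\theta}{\cos\theta}=\frac j{2N}\big(U_{N-j}-U_{N+j}\big).
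$$
Using $WZ=\dv(WX)$ and integrating by parts, we find for $j\geq2$
$$
\ino WZ\re\cos j\theta=\mu c_j\int_0^{2\pi}a\cos j\vt\,d\vt+\sum_{N\geq3}\frac{j\gamma_N}{2N}\big(y_{N-j}-y_{N+j}\big).
$$
This is positive by Step 1 and Proposition \ref{p-pos}. Since $r>1$, \eqref{Ztilde} yields $\ino WZ\widetilde Z<0$.

{\it Step 4: the test function.} The function $\phi=Z-\widetilde Z\in H^1_0(\om)$ solves $-\Delta\phi=WZ$. Therefore
$$
D:=\ino|\nabla\phi|^2=\ino WZ\phi>\ino WZ^2>0.
$$
Since $\ino WZ=0$, the Cauchy--Schwarz inequality gives
$$
D^2=\Big(\ino WZ(\phi-\langle\phi\rangle)\Big)^2\leq\ino WZ^2\ino W(\phi-\langle\phi\rangle)^2<D\ino W(\phi-\langle\phi\rangle)^2.
$$
By \eqref{second}, $F''_\lm(u)[\phi,\phi]<0$.
\end{proof}

Let $\mathbf e\in\Y$ have $\mathbf e_{\pm1}=1$ and all other components zero. Let $\mathbf b\in\Y_0$ have components $2B_N(y,\mathbf e)>0$, $N\geq3$. Writing $\dot y=\dot\lm\,\mathbf e+v$ with $v\in\Y_0$ and differentiating \eqref{sys}, we get
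\begin{equation}\label{lin}
v=Av+\dot\lm\,\mathbf b.
\end{equation}

\begin{proposition}\label{p-bend}
If $\dot\lm(s)=0$, then $\ddot\lm(s)<0$ and $\dot y_3(s)\neq0$.
\end{proposition}

\begin{proof}
By Corollary \ref{c-tau} we have $\tau_1=0$, so $r\leq1$ by Proposition \ref{p-unst}. If $v=0$, then $\dot p=0$, and $\dot\mu=0$ by \eqref{mu}. Then $\pa_s\log W$ would vanish on $\pa\om$ together with its normal derivative, against Lemma \ref{l-nodal}. So $v=Av\neq0$, and therefore $r=1$.

Componentwise we have $|v|\leq A|v|$, and $\gamma$ takes the same value on both sides. Hence $|Av|=A|v|$. Since all entries of $A$ are positive, the components $v_N$, $N\geq3$, all have the same strict sign. In particular $\gamma(B(v,v))>0$.

Now write $\ddot y=\ddot\lm\,\mathbf e+w$ with $w\in\Y_0$. Differentiating \eqref{sys} twice gives
$w=Aw+\ddot\lm\,\mathbf b+2B(v,v)$. Applying $\gamma$, we conclude that
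$$
\ddot\lm=-\frac{2\gamma(B(v,v))}{\gamma(\mathbf b)}<0.
$$
\end{proof}

Every critical point of $\lm(s)$ is thus a strict local maximum, so there is at most one. We denote it by $s_*$, and put $s_*=+\infty$ if there is none. Recall that $\lm(s)\to8\pi$ as $s\to+\infty$. If $s_*=+\infty$, then $\lm$ increases from $0$ to $\lm^*=8\pi$, and $\om$ is of first kind. If $s_*<+\infty$, then $\lm$ increases from $0$ to $\lm^*=\lm(s_*)>8\pi$ and then decreases to $8\pi$. In this case $\om$ is of second kind, and the number of solutions is the one stated in Theorem \ref{t1}(b). By Corollary \ref{c-tau}, $u_s$ is non degenerate for $s\neq s_*$, and by continuity $\tau_1>0$ for $s<s_*$.

\section{The stable branch and its dependence on $\rho$}\label{s5}

We parametrize the stable branch by $\lm\in[0,\lm^*)$. We denote by $Y(\lm)$, $\mu_1(\lm)$ and $E_1(\lm)$ its moments, its value of $\mu$ and its energy. On the unstable branch we define $\mu_2(\lm)$ and $E_2(\lm)$, $\lm\in(8\pi,\lm^*)$, in the same way.

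\begin{lemma}\label{l-min}
On $[0,\lm^*)$ we have $Y_N(\lm)=\sum_{d\geq1}Y_{N,d}\lm^d$ with $Y_{N,d}\geq0$. If $\bar y\in\C$ satisfies $\bar y_N\geq B_N(\bar y,\bar y)$ for all $N\geq3$, then
$\sum_dY_{N,d}\,\bar y_1^{\,d}\leq\bar y_N$ for all $N$.
\end{lemma}

\begin{proof}
For $0<s<s_*$ we have $r\leq1$ by Proposition \ref{p-unst}. Since $\dot\lm>0$, applying $\gamma$ to \eqref{lin} excludes $r=1$. So $(I-A)^{-1}=I+A+A^2+\cdots$ preserves positivity. Differentiating \eqref{sys} repeatedly in $\lm$, we see by induction that all derivatives of $Y_N$ are nonnegative on $[0,\lm^*)$. By Bernstein's theorem on absolutely monotonic functions, $Y_N$ is the sum of its Taylor series there.

Let $P^d$ be the Taylor polynomial of $Y$ of degree $d$, evaluated at $\bar y_1$. Then $P^1=\bar y_1\mathbf e\leq\bar y$. Comparing coefficients in \eqref{sys} gives $P_N^{d+1}\leq B_N(P^d,P^d)$ for $N\geq3$. By induction $P^d\leq\bar y$ for all $d$.
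\end{proof}

\begin{proof}[The proof of Theorem \ref{t1} completed]
{\it The Morse index.} Let $s>s_*$, $\lm=\lm(s)$, and let $A$, $r$, $\gamma$ refer to $y=y(s)$. By Lemma \ref{l-min}, $h=y-Y(\lm)\in\Y_0$ is nonnegative. If $h=0$, then by \eqref{mu} the two solutions would have the same $\mu$ and the same Cauchy data, so they would coincide by unique continuation. Thus $h\neq0$. Subtracting the two systems \eqref{sys} gives $Ah=h+B(h,h)$. Applying $\gamma$ we find $r>1$. Hence $\tau_1<0<\tau_2$.

Since $B_1(y,y)=\frac1{8\pi}\sum_l\kappa_ly_l^2$, we also obtain from \eqref{mu}
\begin{equation}\label{mu12}
\mu_2(\lm)<\mu_1(\lm),\qquad 8\pi<\lm<\lm^*.
\end{equation}

{\it The dependence on $\rho$.} For fixed $y\in\C$, $B_N(y,y)$ is non decreasing in $\xi$. For finitely supported $y$ this is clear from \eqref{finite} below, and the general case follows by truncation and monotone convergence.

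Let $\om_\rho$ be of second kind, let $\bar y$ be the moments at its bending point, and let $\rho'<\rho$. The sequence $\bar y$ is bounded, so it belongs to the cone $\C$ of every ellipse. By the above monotonicity, Lemma \ref{l-min} applies to $\bar y$ on $\om_{\rho'}$.

Suppose that $\om_{\rho'}$ is of first kind. Then its moments satisfy $Y_N(\lm)\to8\pi U_N(0)=8\pi$ as $\lm\to8\pi$, so $\bar y_N\geq8\pi$ for all $N$. The numbers $\eta_n=\bar y_n-8\pi$ are then positive and decreasing in $|n|$. Now \eqref{sys} and \eqref{avg} on $\om_\rho$ give
$$
\eta_N\geq2\int_0^1\sum_l\kappa_l\,\eta_{l+[Nx]}\,dx\geq2\eta_N\int_0^1\sum_{l:\,|l+[Nx]|\leq N}\kappa_l\,dx.
$$
The last integral tends to $1$ as $N\to+\infty$, which is a contradiction. So $\om_{\rho'}$ is of second kind.

If $\lm^*(\rho')<\lm^*(\rho)=\bar y_1$, then the series for $Y_3$ on $\om_{\rho'}$ would converge beyond $\lm^*(\rho')$. Then $\dot y_3=Y_3'(\lm)\dot\lm$ would vanish at the bending point of $\om_{\rho'}$, against Proposition \ref{p-bend}. So $\lm^*$ is non increasing.

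On an ellipse of second kind the solution at $\lm=8\pi$ is non degenerate, so it persists under small changes of $\rho$. Therefore the ellipses of second kind correspond to an open interval $(0,\rho_c)$. Thin ellipses are of second kind \cite{BDM}, so $\rho_c>0$. Ellipses close to the disk are of first kind by the criterion in \cite{CCL}, so $\rho_c<1$.
\end{proof}

Along the curve, let $E$ and $\mathcal S$ be the energy and the entropy of $\omega=\omega(u_s)$. Since $u=\lm G[\omega]$, we have $\mathcal S=\log(\lm/\mu)-2\lm E$ and $\dot{\mathcal S}=-\ino\dot\omega\,u=-\lm\dot E$. Let $\Phi_1(\lm)$ and $\Phi_2(\lm)$ be the values of $\mathcal S+\lm E$ on the stable and on the unstable branch. It follows that
\begin{equation}\label{thermo}
\Phi_i'=E_i,\qquad (\lm\Phi_i)'=\Phi_i+\lm E_i=\log\frac{\lm}{\mu_i},\qquad i=1,2.
\end{equation}

\begin{proof}[The proof of Proposition \ref{p-series}]
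By \eqref{mu} and Lemma \ref{l-min}, $\mu_1|\om|/\lm=1-f(\lm)$, where
$$
f(\lm)=\frac1{8\pi\lm}\sum_l\kappa_lY_l(\lm)^2=\frac{\rho\,\lm}{4\pi(1+\rho^2)}+O(\lm^3)
$$
is a power series with nonnegative coefficients, and $f<1$ on $[0,\lm^*)$. So $-\log(1-f)=\sum_{d\geq1}\alpha_d\lm^d$ there, with $\alpha_d\geq0$. By \eqref{thermo}, $\lm E_1'+2E_1=\sum_d d\alpha_d\lm^{d-1}$. Since $E_1$ is bounded near $0$, we get $E_1=\sum_d\frac{d}{d+1}\alpha_d\lm^{d-1}$. The first two coefficients follow from $\alpha_1=f'(0)$ and $\alpha_2=f'(0)^2/2$.
\end{proof}

\section{The entropy is concave below $E_*$ and convex above $E_*$}\label{s6}

\begin{proof}[The proof of Theorem \ref{t2}]
By MVP-(i), $S(E)$ is the largest entropy among the points of the curve with energy $E$. We do not assume that the energy is monotone along the unstable branch.

{\it Step 1: comparison of the two branches.} The functions $\Phi_i$ and $E_i$ extend continuously to $\lm^*$, with values independent of $i$. By \eqref{thermo} and \eqref{mu12}, $\lm(\Phi_1-\Phi_2)$ is strictly decreasing on $(8\pi,\lm^*]$, and it vanishes at $\lm^*$. Hence, on $(8\pi,\lm^*)$,
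\begin{equation}\label{compare}
\Phi_2<\Phi_1,\qquad \lm(E_2-E_1)=\log\frac{\mu_1}{\mu_2}+\Phi_1-\Phi_2>0.
\end{equation}

{\it Step 2: a formula for $S$.} By Proposition \ref{p-series}, $E_1'>0$. Put $E^\sharp=E_1(\lm^*)$. Let $\Lambda(E)$ be the inverse of $E_1$ on $[E_0,E^\sharp]$, and let $\Lambda(E)=\lm^*$ for $E>E^\sharp$. The function
$$
S_1(E)=\Phi_1(\Lambda(E))-\Lambda(E)E
$$
satisfies $S_1'=-\Lambda$. On $[E_0,E^\sharp]$ it is strictly concave, and it is the entropy of the only solution with $s\leq s_*$ and energy $E$.

Let $\Sigma(\lm,E)=\Phi_2(\lm)-\lm E$. Since $\pa_\lm\Sigma=E_2-E$, the unstable solutions with energy $E$ correspond to the critical points of $\Sigma(\cdot,E)$ in $(8\pi,\lm^*)$, and their entropies are the critical values. By \eqref{compare}, all these points lie in $(8\pi,\Lambda(E))$. In particular there are none if $E\leq E_c$. For $E>E_c$ we set
$$
S_2(E)=\max_{8\pi<\lm\leq\Lambda(E)}\Sigma(\lm,E).
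$$
The maximum exists because $E_2\to+\infty$ as $\lm\to8\pi$. By \eqref{compare}, $\Sigma(\Lambda(E),E)\leq S_1(E)$. So whenever $S_2(E)>S_1(E)$, each maximum point is interior and $S_2(E)$ is the entropy of an unstable solution with energy $E$. This is the case for $E>E^\sharp$, since then $\Sigma(\lm^*,E)=S_1(E)$ and $\pa_\lm\Sigma<0$ near $\lm^*$. We conclude that
$$
S=S_1\ \mbox{ on }[E_0,E_c],\qquad S=\max\{S_1,S_2\}\ \mbox{ on }(E_c,+\infty).
$$

{\it Step 3: the maximizers change branch only once.} Let
$$
E_*=\inf\{E>E_c:\ S_2(E)>S_1(E)\}\leq E^\sharp.
$$
By Step 1, $\Phi_1-\Phi_2$ is bounded away from zero near $8\pi$. On the other hand $\Lambda(E)\to8\pi$ as $E\to E_c$. So $S_2<S_1$ just above $E_c$, and $E_*>E_c$.

If $8\pi<\lm<\Lambda(E)$, then $\Sigma(\lm,\cdot)-S_1$ has derivative $\Lambda-\lm>0$ on $[E,+\infty)$. Therefore, if an unstable solution is a maximizer at energy $E$, then $S_2>S_1$ at all larger energies. It follows that for $E<E_*$ the stable solution is the only maximizer, so that $S=S_1$ is strictly concave on $[E_0,E_*]$. It also follows that $S=S_2>S_1$ for $E>E_*$, where all maximizers are therefore unstable.

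{\it Step 4: convexity.} Let $E>E_*$ and choose $\lm<\Lambda(E)$ with $S(E)=\Sigma(\lm,E)$. For $E'\neq E$ close to $E$, the point $\lm$ still lies in $(8\pi,\Lambda(E'))$, but it is not critical for $\Sigma(\cdot,E')$. Hence
$$
S(E')>\Sigma(\lm,E')=S(E)-\lm(E'-E).
$$
Thus the difference between $S$ and an affine function has no local maximum in $(E_*,+\infty)$. Since $S$ is continuous, it is strictly convex on $[E_*,+\infty)$.
\end{proof}

\section{Appendix}

\subsection{The proof of Lemma \ref{l-id}}
If $y$ has finite support, then the symmetry of \eqref{B} in $n$ and $m$ gives
\begin{equation}\label{finite}
\begin{aligned}
8\pi NB_N(y,y)&=\sum_{j}t_j(y_{j-1}+y_{j+1})\,y_{N-j}\\
&=\sum_{j>0}t_j(y_{j-1}+y_{j+1})(y_{N-j}-y_{N+j}).
\end{aligned}
\end{equation}
Denote the right hand side by $R_N$. It makes sense for negative $N$ too, and $R_{-N}=-R_N$.

By polarization we may assume $\tilde q=q$. By \eqref{bound} and approximation we may also assume that $g=q/|\cos\theta|$ is a trigonometric polynomial, so that $y=y[q]$ has finite support. Then
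$$
f=g\cos\overline\theta,\qquad P=f\cos\theta=g\,|\cos\theta|^2
$$
are the restrictions to the line $\im\theta=\xi$ of trigonometric polynomials in $\theta$, with odd and even frequencies respectively. All integrals over a period can be moved to the real axis. Let the subscripts $e$ and $o$ denote the even and the odd part in $\theta$. By \eqref{yg},
$$
f_e=\frac1{2\pi}\sum_ny_ne^{in\theta},\qquad P_e=f_e\cos\theta=\frac1{4\pi}\sum_j(y_{j-1}+y_{j+1})e^{ij\theta}.
$$
On the line $\im\theta=\xi$ the function $P$ is even in $\vt$. Hence $P=\sum_jP_je^{j\xi}e^{ij\theta}$ with $P_{-j}=P_j$. The coefficients of $P_e$ and $P_o$ are therefore $P_j\cosh j\xi$ and $P_j\sinh j\xi$, so that
$$
P_o=\frac1{4\pi}\sum_jt_j(y_{j-1}+y_{j+1})e^{ij\theta}.
$$
The odd part of $f^2\cos\theta$ is
$$
2f_ef_o\cos\theta=2f_eP_o=\frac1{4\pi^2}\sum_mR_me^{im\theta}=\frac{i}{2\pi^2}\sum_{m>0}R_m\sin m\theta.
$$
Since $X_N\cdot\nu\,d\ell=\im(X_N\cos\overline\theta)\,d\vt$ and $q^2\cos\overline\theta=f^2\cos\theta$, we obtain
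$$
\frac14\inb q^2X_N\cdot\nu\,d\ell=\frac1{4N}\im\int_0^{2\pi}f^2\cos\theta\,\sin N\theta\,d\theta=\frac{R_N}{8\pi N}=B_N(y,y).\eqno\square
$$

\end{document}
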